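# Infinite-state games with finitary conditions: a direct proof of positionality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider games with finitary conditions over infinite graphs. Chatterjee and Fijalkow proved that Eve needs no memory to win finitary Büchi games, and at most $\ell+1$ memory states to win finitary parity games with $\ell$ odd colors. Ohlmann later removed the memory in the parity case, using universal graphs.

Our first contribution is a self-contained proof of the stronger statement that fits on one page. We give an explicit signature to each history of a winning strategy, and at each vertex we copy the move made after a history of least signature.

We then use the same signature to show that Eve has positional winning strategies in parity games with costs over infinite graphs.

## 1 Introduction

**Games on graphs.** A reactive system and its environment can be modeled as two players, Eve and Adam, who build an infinite path in a graph. A winning strategy for Eve is a controller, and its memory measures the size of that controller. The simplest strategies are the *positional* (or memoryless) ones, which look only at the current vertex. They suffice for parity conditions, even over infinite graphs [4, 7, 11].

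**Finitary conditions.** Read odd colors as requests and smaller even colors as answers. The parity condition asks that almost all requests be answered. Its finitary version [1, 3] also asks for a bound on the waiting time. This bound may depend on the play, which is the difficulty over infinite graphs: Eve may win without ever knowing a bound that she can keep.

**Strategy complexity over infinite graphs.** Chatterjee and Fijalkow [2, Theorem 1] proved that, over countable graphs, Eve wins finitary Büchi games positionally and finitary parity games with $\ell+1$ memory states. Their proof climbs through five winning conditions. It uses Borel determinacy, attractors, a union lemma, three fixpoint iterations and a product with a memory structure. They conjectured that no memory is needed, and asked about the extension to parity games with costs [5].

**Universal graphs.** Ohlmann [8] established the positionality of finitary parity as an application of a general theory. In this approach one constructs, for every cardinal, a well-ordered graph, and checks that it is monotone. One then proves that it is universal, meaning that all smaller graphs have value-preserving morphisms into it. A general theorem turns such a family into positional strategies. For prefix-independent conditions, the standard route to universality is to embed one subtree and then iterate transfinitely (see [8, Lemma 4.5] and [9]).

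**Our contributions.** We present two results.

*A direct proof.* We prove that finitary parity games are positional for Eve over arbitrary graphs, which gives both assertions of [2, Theorem 1]. The statement is Ohlmann's; our contribution is the proof. It defines three quantities on the histories of one winning strategy and takes a minimum.

The simplification comes from a single integer $b(x)$, the least bound that the history $x$ has not yet refuted. It increases only finitely often along a winning play, so one ordinal rank handles all bounds and all starting vertices together. There is no auxiliary graph to construct, no universality to prove, and no decomposition of the winning set to iterate. We use no theorem about games, not even determinacy. The only outside tools are the axiom of choice and the rank of a well-founded relation.

*Costs.* We extend the result to parity games with costs, answering the question from [2]. We have not found this statement in the literature for infinite graphs. The pushdown results of [2] are a separate matter, which we do not revisit.

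**Origin of the ideas.** Copying the move of a history of least signature is a classical technique, due to Emerson and Jutla [4] and developed by Klarlund [6] and Walukiewicz [10]. It also underlies the general theorem of [8]. Ranking histories by their most important open request and its age comes from the scoring functions of Fijalkow and Zimmermann [5] for finite graphs, and the color of that request is the memory used in [2]. The integer $b$ is a relative of the counter in the restart reduction of [2]. Its ordinal rank is the usual rank for co-Büchi conditions, whose link with positionality is studied in [9].

## 2 Definitions

**Arenas and games.** An *arena* is a directed graph $(V,E)$ in which every vertex has a successor, together with a partition of $V$ into Eve's vertices $V_E$ and Adam's vertices $V_A$. We assume nothing about its size or degree. It carries a coloring $c:V\to\{0,\dots,d\}$, and $\ell$ is the number of odd colors. A *play* is an infinite path $\pi=\pi_0\pi_1\cdots$, and a *history* is a finite path $x=x_0\cdots x_n$ with $n\ge 0$. A *game* is an arena together with a set of winning plays.

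**Strategies.** A *strategy* $\sigma$ for Eve maps each history ending in $V_E$ to a successor of its last vertex. It is *positional* if this successor depends only on the last vertex. A path is *consistent* with $\sigma$ if all its moves from $V_E$ are those prescribed by $\sigma$. The strategy *wins from* $U\subseteq V$ if all consistent plays starting in $U$ are winning.

Eve's *winning set* $W$ consists of the vertices from which some strategy wins. A single strategy wins from all of $W$, since a history records its first vertex.

**Requests.** A vertex $v$ *answers* the odd color $q$ if $c(v)$ is even and $c(v)\le q$. In a play or a history, a position of odd color is a *request*. It is answered at the first later vertex that answers its color. A request $k$ of a history $x_0\cdots x_n$ is *open* if it is not answered within that history. Its *age* is then $n-k$.

**Finitary conditions.** For a request $k$ of a play $\pi$, let $\mathrm{dist}_k(\pi)$ be the number of steps until it is answered, or $\infty$ if it never is. At positions of even color, put $\mathrm{dist}_k(\pi)=0$. The *finitary parity* condition is $\limsup_k \mathrm{dist}_k(\pi)<\infty$, or equivalently

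$$\exists N\in\mathbb N\quad \forall k\ge N\quad \mathrm{dist}_k(\pi)\le N. \tag{1}$$

The *finitary Büchi* condition is the case $d=1$.

For a history $x$ we define $\mathrm{dist}_k(x)$ in the same way, except that an open request counts for its age. Thus $\mathrm{dist}_k(x)\le \mathrm{dist}_k(y)$ whenever the history or play $y$ extends $x$.

Tuples are always ordered lexicographically, with the first entry the most significant.

## 3 Strategy complexity for finitary games

This section proves the following theorem.

**Theorem 1 (Positionality of finitary games).** *In every finitary parity game, Eve has a positional strategy that wins from her whole winning set. In particular:*

1. *in finitary Büchi games, she wins from her winning set without memory;*
2. *in finitary parity games, she wins from her winning set with one memory state, hence with at most $\ell+1$.*

Fix a strategy $\sigma$ winning from $W$, and let $T$ be the set of histories that start in $W$ and are consistent with $\sigma$. We give each history in $T$ a level and an urgency, and then read off the positional strategy.

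### 3.1 Levels

For a history $x=x_0\cdots x_n$, let

$$b(x)=\min\{N\in\mathbb N \mid \mathrm{dist}_k(x)\le N \text{ for all } k \text{ with } N\le k\le n\}.$$

We have $b(x)\le n$, because $\mathrm{dist}_n(x)=0$. Extending $x$ cannot decrease $b(x)$. By (1), $b$ is bounded on the prefixes of any winning play.

For $x,y\in T$, write $y\prec x$ if $y$ extends $x$ and $b(y)>b(x)$. This relation is well-founded. Indeed, an infinite descending chain would define a play from $W$, consistent with $\sigma$, along which $b$ is unbounded. So we can define the ordinal

$$\alpha(x)=\sup\{\alpha(y)+1\mid y\prec x\}.$$

The *level* of $x$ is the pair $\lambda(x)=(\alpha(x),b(x))$.

**Lemma 1.** *If $x$ and $xv$ are in $T$, then $\lambda(xv)\le\lambda(x)$.*

*Proof.* If $b(xv)>b(x)$, then $xv\prec x$, so $\alpha(xv)<\alpha(x)$. Otherwise $b(xv)=b(x)$. In this case $y\prec xv$ implies $y\prec x$, so $\alpha(xv)\le\alpha(x)$. ∎

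### 3.2 Urgency

The *urgency* $\rho(x)$ is the least pair $(\text{color},-\text{age})$ among the open requests of $x$ at positions $k\ge b(x)$. Smaller colors thus come first, and then older requests. If there is no such request, $\rho(x)$ is a symbol $\top$ above all pairs.

By the definition of $b$, these requests have age at most $b(x)$. Hence, among the histories with $b(x)=N$, the urgency takes at most $\ell(N+1)$ values other than $\top$.

**Lemma 2.** *Let $q$ be an odd color, and let $x$ and $xv$ be histories.*

1. *If $x$ ends in a vertex of color $q$, then $\rho(x)\le(q,0)$.*
2. *If $\rho(x)\le(q,0)$, $b(xv)=b(x)$, and $v$ does not answer $q$, then $\rho(xv)<\rho(x)$.*

*Proof.* For the first item, the last position of $x$ is at least $b(x)$, and it is an open request of age $0$.

For the second, the request defining $\rho(x)$ has a color $p\le q$ and a position at least $b(x)=b(xv)$. As $v$ does not answer $q$, it does not answer $p$. So this request is still open in $xv$, and it is one step older. ∎

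### 3.3 The positional strategy

The *signature* of $x\in T$ is $\mathrm{sig}(x)=(\lambda(x),\rho(x))$. Signatures are well-ordered, since levels are well-ordered and each level allows finitely many urgencies.

Let $Z\supseteq W$ be the set of last vertices of histories in $T$. For each $u\in Z$, choose a history $h(u)$ of least signature among those in $T$ that end in $u$. Define

$$s(u)=\sigma(h(u))\qquad\text{for } u\in Z\cap V_E,$$

and let $s$ be arbitrary on Eve's other vertices.

*Proof of Theorem 1.* Let $\pi$ be a play from $W$ consistent with $s$. If $\pi_i\in Z$, then $h(\pi_i)\pi_{i+1}\in T$. This holds by the definition of $s$ if $\pi_i$ belongs to Eve, and because $T$ allows every move of Adam otherwise. So $\pi$ stays in $Z$. Writing $h_i=h(\pi_i)$, minimality gives

$$\mathrm{sig}(h_{i+1})\le \mathrm{sig}(h_i\pi_{i+1})\qquad\text{for all } i. \tag{2}$$

With Lemma 1, this yields $\lambda(h_{i+1})\le\lambda(h_i\pi_{i+1})\le\lambda(h_i)$. Levels are well-ordered, so from some index $i_0$ on, all these levels equal one pair $(\beta,N)$. Then (2) becomes

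$$\rho(h_{i+1})\le\rho(h_i\pi_{i+1})\qquad\text{for all } i\ge i_0. \tag{3}$$

Consider a request $k\ge i_0$ of $\pi$, of color $q$, and suppose that none of $\pi_{k+1},\dots,\pi_{k+t}$ answers $q$. Lemma 2 and (3) give, one step at a time,

$$(q,0)\ge\rho(h_k)>\rho(h_{k+1})>\dots>\rho(h_{k+t}).$$

Only $\ell(N+1)$ values are available, so $t<\ell(N+1)$. Hence $\mathrm{dist}_k(\pi)\le\ell(N+1)$ for all $k\ge i_0$, and $\pi$ is winning. ∎

**Example 1.** The ordinal $\alpha$ cannot be left out of the signature. Let Eve own a vertex $u$ of color $1$, with a self-loop and an edge to an absorbing vertex of color $0$. Suppose that $\sigma$ takes the loop once and then leaves. We have $b(u)=0$ and $b(uu)=1$, so minimizing $b$ would select the history $u$ and loop forever. But $uu\prec u$, so the least signature selects $uu$, and Eve leaves.

**Remark.** It is shown in [2] that Eve may need memory if the bound is prescribed, or if no request may be left unanswered. The strategy $s$ uses both freedoms of the finitary condition. It lets the bound grow from $N$ to $\ell(N+1)$, and it promises nothing before the level stabilizes.

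## 4 Strategy complexity for parity games with costs

In this section each edge has a cost in $\{0,1\}$, and the cost of a path is the sum of the costs of its edges. We now measure ages and $\mathrm{dist}_k$ by cost instead of by number of steps. A request that is never answered in a play still has $\mathrm{dist}_k(\pi)=\infty$.

With this reading, (1) is the *cost-parity* condition of [5]. When all costs are $1$, it is finitary parity. When all costs are $0$, it is the *parity* condition: all but finitely many requests are answered.

**Theorem 2 (Positionality of parity games with costs).** *In every parity game with costs, Eve has a positional strategy that wins from her whole winning set.*

This statement includes the following classical theorem [4, 7, 11], which we use here and nowhere else: *in a parity game over an arbitrary arena, Eve has a positional strategy that wins from her whole winning set.*

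*Proof.* Define $T$, $Z$, levels, urgencies and signatures as in Section 3, with the new meaning of age and $\mathrm{dist}_k$. Everything in Sections 3.1 and 3.2 holds with the same proof, except for the conclusion of Lemma 2(2). It becomes $\rho(xv)\le\rho(x)$, with strict inequality if the edge from the last vertex of $x$ to $v$ has cost $1$.

Call $x\in T$ *optimal* if its signature is least among the histories in $T$ with the same last vertex. Let $\mathcal A'$ be the arena on $Z$ that keeps all edges leaving Adam's vertices in $Z$. From a vertex $u$ of Eve, it keeps the edges to $\sigma(x)$ for all optimal $x$ ending in $u$. All these edges lead into $Z$, and every vertex keeps a successor. We prove two claims.

*Claim 1: a play of $\mathcal A'$ that satisfies parity also satisfies cost-parity.* Let $\pi$ be any play of $\mathcal A'$. For each $i$ there is an optimal history $h_i$ ending in $\pi_i$ such that $h_i\pi_{i+1}\in T$. For any such choice, (2) holds. As before, the levels stabilize at some $(\beta,N)$ from some index $i_0$ on, and (3) holds.

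Let $k\ge i_0$ be a request of color $q$. As long as $\pi_{k+1},\dots,\pi_{i+1}$ do not answer $q$, induction on $i\ge k$ gives

$$(q,0)\ge\rho(h_i)\ge\rho(h_i\pi_{i+1})\ge\rho(h_{i+1}), \tag{4}$$

and the middle inequality is strict on edges of cost $1$. So fewer than $\ell(N+1)$ such edges are taken while the request stays open. If it is answered at all, it is therefore answered with cost at most $\ell(N+1)$. The claim follows.

*Claim 2: Eve wins the parity game on $\mathcal A'$ from every vertex.* She maintains an optimal history $h_i$ ending in the current vertex $\pi_i$, and plays $\sigma(h_i)$ on her turns. She sets $h_{i+1}=h_i\pi_{i+1}$ if this history is optimal. Otherwise she *jumps* to any optimal history $h_{i+1}$ ending in $\pi_{i+1}$. At a jump, (2) is strict.

Suppose that a resulting play $\pi$ violates parity. Then some request $k\ge i_0$ is never answered, so (4) holds for all $i\ge k$. Its last inequality is strict at each jump, because the levels are equal. Since $\rho(h_i)$ takes finitely many values for $i\ge k$, there are finitely many jumps.

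Hence, for $j$ large enough, $h_j\pi_{j+1}\pi_{j+2}\cdots$ is a play from $W$ consistent with $\sigma$. It satisfies cost-parity, and thus parity. It shares a suffix with $\pi$, so $\pi$ satisfies parity too, a contradiction.

By Claim 2 and the classical theorem, Eve has a positional strategy that wins the parity game on $\mathcal A'$ from all of $Z$. By Claim 1, it ensures cost-parity. Since $\mathcal A'$ keeps all of Adam's moves from $Z$, this strategy also wins from $Z\supseteq W$ in the original arena. ∎

**Conclusion.** We gave a direct proof that Eve needs no memory in finitary parity games over arbitrary arenas. It rests on two observations about a signature read off the histories of a winning strategy: the level never increases, and once the level is constant, the urgency decreases while a request waits. Together with the positionality of parity games, the same observations settle the case of parity games with costs.
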